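# Positivity of final-state rescattering and bounds on the CP asymmetries of charm-meson two-body decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CP asymmetries measured by LHCb in $D^0\to\pi^+\pi^-,K^+K^-$ exceed the Standard Model values obtained from coupled $\pi\pi$–$K\bar K$ rescattering. That prediction depends on a poorly known inelasticity. The determinant of the Omnès matrix removes this dependence for the interference among isospin-zero amplitudes. Here we treat the complete asymmetries. We prove that, for any inelasticity, the ratio of the CP-odd to the CP-even isoscalar amplitude obeys a dispersion relation whose spectral function has a fixed sign in each channel. This gives a sum rule free of scattering data, and it limits the interference with isospin one and two. Under an explicit condition on the growth of these spectral functions near and above $M_D$, we find $|\Delta A_{CP}|\le1.1\times10^{-3}$. If the channels decouple from some energy below $M_D$ onwards, the bound is $3\times10^{-4}$ without that condition. Some extra condition is unavoidable: we construct unitary solutions with fixed determinant and branching ratios whose interference terms are arbitrarily large.

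## 1 Introduction

Charm decays test the Kobayashi–Maskawa mechanism with up-type quarks. LHCb has measured [1,2]

$$\Delta A_{CP}\equiv A_{CP}(K^+K^-)-A_{CP}(\pi^+\pi^-)=(-15.7\pm2.9)\times10^{-4},\tag{1}$$

together with $A_{CP}(\pi^+\pi^-)=(23.2\pm6.1)\times10^{-4}$ and $A_{CP}(K^+K^-)=(7.7\pm5.7)\times10^{-4}$. Whether the Standard Model (SM) accounts for these values depends on the rescattering of the final mesons.

Pich, Solomonidi and Vale Silva [3] described this rescattering with two-channel dispersion relations (DRs), taking the subtraction constants from the large-$N_C$ limit. They obtained $|\Delta A_{CP}|\approx(4\text{–}5)\times10^{-4}$. Their Omnès matrix $\Omega$ varies strongly with the inelasticity, so the result refers to a profile selected to fit the branching ratios.

The same authors have since used $\det\Omega$, which is independent of the inelasticity, to bound the I=0/I=0 terms of the asymmetries [4]. They conclude that an explanation of Eq. (1) remains unlikely. The observables also contain I=0/I=2 and I=0/I=1 terms. Ref. [4] discusses these in a separate subsection, which we have not been able to consult. We show below that the determinant and the branching ratios alone cannot bound them.

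Other studies impose unitarity at the single energy $M_D$ [5,6], invoke nearby resonances [7], or use light-cone sum rules [8,9]. Ref. [10] extracts from the data the penguin-to-tree ratio that the measurement requires.

We work within the two-channel framework of Refs. [3,4] and obtain four results.

1. The Omnès matrix with $1/s$ fall-off exists and is unique for every non-trivial inelasticity profile. In Ref. [3] this was a numerical observation.
2. The ratios of CP-odd to CP-even isoscalar amplitudes obey DRs with spectral functions of fixed sign, and a sum rule with no scattering input.
3. These DRs bound the complete asymmetries. Only the growth of the spectral functions near and above $M_D$ needs to be controlled.
4. Without such control, no bound follows from the determinant and the branching ratios.

We also correct a relative factor $\sqrt2$ between the two channels in Refs. [3,4].

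Our main tool is the theory of Herglotz functions, which are analytic with positive imaginary part in the upper half-plane. Their use in scattering goes back at least to Ref. [11]. The first result is related to the Gohberg–Krein theorem on the indices of matrix functions with a definite real part [12]. The structure behind the second parallels the relation between two Weyl functions and the diagonal Green function in one dimension [13]. We know of no earlier application of it to the Omnès matrix.

Sec. 2 fixes the weak amplitudes, and Sec. 3 derives the DRs. Sec. 4 applies them to the asymmetries, and Sec. 5 concludes. The numerical inputs and the proof of the fourth result are in the appendices.

## 2 Weak decay amplitudes

Let $\lambda_q=V_{cq}^*V_{uq}$. After eliminating $\lambda_s=-\lambda_d-\lambda_b$, each amplitude takes the form $(G_F/\sqrt2)(\lambda_dA-\lambda_bB)$. We call $A$ and $B$ the CP-even and CP-odd amplitudes. To first order in $\lambda_b/\lambda_d$,

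$$A_{CP}=2r\,\mathrm{Im}\frac BA,\qquad r=\mathrm{Im}\frac{\lambda_b}{\lambda_d}\simeq6.2\times10^{-4}.\tag{2}$$

The isospin decomposition reads

$$\begin{aligned}A(\pi^+\pi^-)&=U_0+U_2,& A(\pi^0\pi^0)&=U_0-2U_2,& |A(\pi^+\pi^0)|^2&=\tfrac92|U_2|^2,\\ A(K^+K^-)&=V_0+V_1,& A(K^0\bar K^0)&=V_0-V_1,& |A(K^+\bar K^0)|^2&=4|V_1|^2.\end{aligned}\tag{3}$$

As in Ref. [3], we drop the $\Delta I=3/2$ kaon amplitude, which vanishes at large $N_C$.

Allowing for the identical neutral pions, the isoscalar rates are proportional to $\sigma_\pi|A_\pi|^2$ and $\sigma_K|A_K|^2$ with a common constant, where

$$A_\pi=\sqrt{3/2}\,U_0,\qquad A_K=\sqrt2\,V_0,\qquad\sigma_i=\Theta(s-4M_i^2)\sqrt{1-4M_i^2/s}.\tag{4}$$

Unitarity must therefore be imposed on $(A_\pi,A_K)$. This gives the relative factor $2/\sqrt3$ familiar from scalar form factors [14].

Refs. [3,4] apply $\Omega$ instead to $(T^0_{\pi\pi},T^0_{KK})\propto(2A_\pi,\sqrt2A_K)$. With that choice the pion and kaon rate differences do not cancel, contrary to CPT. In particular, the coefficient $-2/3$ in Eq. (24) of Ref. [4] should read $-4/3$. We use Eq. (4) throughout.

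The isoscalar amplitudes are then

$$\begin{pmatrix}A_\pi&B_\pi\\A_K&B_K\end{pmatrix}(s)=\Omega(s)\begin{pmatrix}t_\pi&p_\pi\\-t_K&t_K+p_K\end{pmatrix},\qquad\Omega(s_0)=\mathbf 1,\quad s_0=M_\pi^2.\tag{5}$$

The positive constants $t_i$ and $p_i$ are the bare current–current and penguin amplitudes of App. A. We define

$$z_i(s)=\frac{B_i(s)}{A_i(s)},\qquad z_+=z_\pi(s_0)=\frac{p_\pi}{t_\pi},\qquad z_-=z_K(s_0)=-1-\frac{p_K}{t_K}.\tag{6}$$

The determinant of the bare matrix is $N=t_\pi t_K(z_+-z_-)>0$.

The isospin-two amplitude has $B=0$, because the strange-quark and QCD-penguin operators carry $\Delta I=1/2$. The isospin-one amplitude is treated as elastic, following Ref. [3], so it has $B/A=z_-$.

## 3 Dispersion relations

Each column of $\Omega$ is analytic outside the cut $s\ge4M_\pi^2$. On the cut it satisfies

$$F(s+i0)=\mathcal S(s)F(s-i0),\qquad\mathcal S=\begin{pmatrix}\eta\,e^{2i\delta}&2i\sigma_K|g|e^{i\psi}\\2i\sigma_\pi|g|e^{i\psi}&\eta\,e^{2i(\psi-\delta)}\end{pmatrix}.\tag{7}$$

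Here $g=|g|e^{i\psi}$ is the $\pi\pi\to K\bar K$ amplitude and $\eta^2=1-4\sigma_\pi\sigma_K|g|^2$. Below the kaon threshold $\psi=\delta$. It follows that $\mathcal S\mathcal S^*=\mathbf 1$ and $\det\mathcal S=e^{2i\psi}$.

We call an input *admissible* if:

- $\mathcal S$ and $\psi$ are Hölder continuous, including at infinity in the variable $1/s$;
- $\mathcal S=\mathbf 1$ at $4M_\pi^2$ and at infinity, with $\psi(4M_\pi^2)=0$ and $\psi(\infty)=2\pi$;
- $g$ does not vanish identically above $4M_K^2$.

The asymptotic conditions are those of Refs. [3,4]. The continuity of $\psi$ matters, since it excludes sign reversals of $g$. The parameterized data used in those works have this property. Otherwise $\delta$ and $|g|$ are arbitrary.

We use the following classical result [15]. Eq. (7) has two fundamental solutions $\Phi^{(1)},\Phi^{(2)}$, Hölder continuous up to the cut, whose determinant vanishes nowhere. There are integers $n_k$, with $n_1+n_2=-\psi(\infty)/\pi=-2$, such that the vectors $s^{-n_k}\Phi^{(k)}$ have linearly independent limits at infinity. Every solution of polynomial growth is a combination of the $\Phi^{(k)}$ with polynomial coefficients.

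The determinant of the fundamental solutions is a constant multiple of [16]

$$\Omega_\psi(s)=\exp\left[\frac{s-s_0}{\pi}\int_{4M_\pi^2}^\infty\frac{\psi(s')\,ds'}{(s'-s_0)(s'-s)}\right].\tag{8}$$

This function has no zeros, has phase $\psi$ on the cut, and behaves as a non-zero constant times $s^{-2}$ at infinity.

### 3.1 A positive product of amplitudes

Let $F=(F_\pi,F_K)$ be a non-zero solution with $F(s^*)=F(s)^*$ and $F=O(1/s)$. On the upper rim of the cut, $F=\mathcal SF^*$ and $F^*=\mathcal S^{-1}F$. We take the second component of the first equation and the first component of the second:

$$F_K=\mathcal S_{21}F_\pi^*+\mathcal S_{22}F_K^*,\qquad e^{2i\psi}F_\pi^*=\mathcal S_{22}F_\pi-\mathcal S_{12}F_K.$$

Multiply these by $F_\pi$ and $F_K^*$ respectively, and subtract. The diagonal element cancels:

$$F_\pi F_K-e^{2i\psi}(F_\pi F_K)^*=\mathcal S_{21}|F_\pi|^2+\mathcal S_{12}|F_K|^2.$$

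The function $q_F\equiv F_\pi F_K/\Omega_\psi$ therefore satisfies

$$\mathrm{Im}\,q_F=\frac{|g|}{|\Omega_\psi|}\,\|F\|^2\ge0,\qquad\|F\|^2\equiv\sigma_\pi|F_\pi|^2+\sigma_K|F_K|^2.\tag{9}$$

This holds on the whole cut, including the part below the kaon threshold.

Since $q_F$ is analytic and bounded in the cut plane,

$$q_F(s)=q_F(s_0)+\frac{s-s_0}{\pi}\int_{4M_\pi^2}^\infty\frac{\mathrm{Im}\,q_F(s')\,ds'}{(s'-s_0)(s'-s)}.\tag{10}$$

The spectral function is not identically zero. Indeed, $g\ne0$ on some interval above $4M_K^2$, and the analytic function $F$ cannot vanish on a whole interval. Hence *$q_F$ is a Herglotz function, and neither $F_\pi$ nor $F_K$ has a zero in the open upper half-plane.*

This fixes the indices. Suppose that $n_k\le-2$ for some $k$. Because $\mathcal S\mathcal S^*=\mathbf 1$, the reflected function $\bar\Phi(s)=\Phi^{(k)}(s^*)^*$ also solves Eq. (7). One of $\Phi^{(k)}+\bar\Phi$ and $i(\Phi^{(k)}-\bar\Phi)$ is then a non-zero real-analytic solution $F=O(s^{-2})$, for which $q_F=O(s^{-2})$. On the other hand, Eq. (10) gives

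$$v\,\mathrm{Im}\,q_F(iv)=\frac1\pi\int\frac{v^2}{s'^2+v^2}\,\mathrm{Im}\,q_F(s')\,ds'.$$

The right-hand side is positive and increases with $v>0$, while the left-hand side would tend to zero. This is a contradiction, so $n_1=n_2=-1$.

*Every admissible input thus has exactly one Omnès matrix with $\Omega=O(1/s)$ and $\Omega(s_0)=\mathbf 1$.* By uniqueness it is real-analytic, and $\det\Omega=\Omega_\psi$.

### 3.2 DRs for the ratios of amplitudes

The off-diagonal entries of $\mathcal S=\Omega\,\Omega^{*-1}$ give

$$\mathrm{Im}(\Omega_{11}^*\Omega_{12})=\sigma_K|g||\Omega_\psi|,\qquad\mathrm{Im}(\Omega_{21}^*\Omega_{22})=-\sigma_\pi|g||\Omega_\psi|.\tag{11}$$

By Eq. (5), $\mathrm{Im}(A_i^*B_i)$ equals $N$ times these quantities. Therefore

$$y_\pi\equiv\mathrm{Im}\,z_\pi=\frac{N\sigma_K|g||\Omega_\psi|}{|A_\pi|^2}\ge0,\qquad y_K\equiv-\mathrm{Im}\,z_K=\frac{N\sigma_\pi|g||\Omega_\psi|}{|A_K|^2}\ge0.\tag{12}$$

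Above the kaon threshold, $A_i$ can thus vanish only where $g$ does. The determinant of Eq. (5) gives one more relation:

$$w(s)\equiv z_\pi(s)-z_K(s)=-\frac{N}{q_A(s)}.\tag{13}$$

The signs in Eq. (12) extend into the complex plane. Applying Sec. 3.1 to $F=A$ shows that each $z_i$ is analytic in the upper half-plane. Applying it to $F=B-cA$, for every real $c$, shows that $z_i$ never takes a real value there. So $\mathrm{Im}\,z_i$ has a single sign, which Eq. (12) fixes on an interval where $g\ne0$. We conclude that *$z_\pi$ and $-z_K$ are Herglotz functions.*

Next, Eq. (10) gives $q_A(s)\le q_A(s_0)=-t_\pi t_K<0$ for all $s\le s_0$, including the limit $s\to-\infty$. Hence $A_\pi$ and $A_K$ have no zeros on this half-line, and $sA_i(s)$ has a non-zero limit. The $z_i$ are therefore real and analytic on $(-\infty,s_0]$ and finite at infinity. By Eq. (13), $w(\infty)>0$.

A Herglotz function with these properties is the once-subtracted Cauchy transform of a positive measure supported to the right of $s_0$ [17]. We arrive at

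$$\begin{aligned}z_\pi(s)&=z_++(s-s_0)\int\frac{d\mu_\pi(s')}{(s'-s_0)(s'-s)},\\ z_K(s)&=z_--(s-s_0)\int\frac{d\mu_K(s')}{(s'-s_0)(s'-s)},\qquad d\mu_i\ge0.\end{aligned}\tag{14}$$

Away from real zeros of $A_i$ the measure is $d\mu_i=y_i\,ds/\pi$. Such zeros can only add positive singular parts.

Letting $s\to-\infty$ in Eq. (14), we obtain the sum rule

$$\int\frac{d\mu_\pi+d\mu_K}{s-s_0}=z_+-z_--w(\infty)\;<\;1+\frac{p_\pi}{t_\pi}+\frac{p_K}{t_K}.\tag{15}$$

The right-hand side contains no scattering data. Since $2r\,y_i(s)$ is the size of the isoscalar CP asymmetry at mass $\sqrt s$, Eq. (15) limits the total asymmetry that any two-channel dynamics can generate over all masses.

### 3.3 Real parts at the charm mass

Suppose that $A_\pi$ and $A_K$ have no zeros for $s\ge M_D^2$. This is automatic if $g\ne0$ there. In the variable $x=\ln[(s-s_0)/(M_D^2-s_0)]$, the kernel of Eq. (14) at the charm mass becomes $dx/(e^x-1)$.

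This kernel is negative for $x<0$, where any singular part of the measure lies. Dropping that part and pairing $x$ with $-x$ in the principal value gives

$$\mathrm{Re}\,z_\pi(M_D^2)-z_+\le\frac1\pi\int_0^\infty\frac{y_\pi(x)-e^xy_\pi(-x)}{e^x-1}\,dx.$$

The same inequality holds for $z_--\mathrm{Re}\,z_K(M_D^2)$ with $y_K$ in place of $y_\pi$. Since $y_i\ge0$, we find

$$\boxed{\ \mathrm{Re}\,z_\pi(M_D^2)\le z_++\chi_\pi,\qquad\mathrm{Re}\,z_K(M_D^2)\ge z_--\chi_K\ }\tag{16}$$

where

$$\chi_i=\frac1\pi\int_0^\infty\frac{\max\{y_i(x)-y_i(-x),\,0\}}{e^x-1}\,dx.\tag{17}$$

Rescattering below $M_D$, however strong, can only lower $\mathrm{Re}\,z_\pi$ and raise $\mathrm{Re}\,z_K$. We control the remainders $\chi_i$ in two situations.

**Decoupling.** Let $g=0$ for all $s\ge s_*$, with some $s_*<M_D^2$. For $s>s_*$ the kernel in Eq. (10) is negative on the support of $\mathrm{Im}\,q_A$, so $q_A(s)<0$. The $A_i$ then have no zeros above $s_*$. Eqs. (12) and (13) give

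$$\chi_\pi=\chi_K=0,\qquad w(M_D^2)>0.\tag{18}$$

**Limited growth.** Let $\hat y_i$ be a reference value, to be fixed in Sec. 4.1, and suppose that

$$y_i(x)-y_i(-x)\le\Lambda\,\hat y_i\,\min(x/X,1)\qquad\text{for all }x>0.\tag{19}$$

It suffices that $y_i\le\Lambda\hat y_i$ above $M_D$ and that $dy_i/dx\le\Lambda\hat y_i/(2X)$ for $|x|<X$. This interval is a mass window of width $\Delta E\simeq XM_D$. Nothing is assumed below the window. Using $e^x-1\ge x$ for $x<X$, we obtain

$$\chi_i\le\Lambda\,\hat y_i\,L,\qquad L=\frac{1-\ln(1-e^{-X})}{\pi}.\tag{20}$$

The dependence on the window is only logarithmic: $L=1.26$ for $\Delta E=100$ MeV and $L=1.98$ for $10$ MeV. The far tail is also limited by the sum rule (15). Masses above 10 GeV contribute less than $0.08$ to $\chi_\pi+\chi_K$, whether or not Eq. (19) holds.

## 4 Theoretical predictions

### 4.1 Contributions to the CP asymmetries

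From here on, all amplitudes are evaluated at $s=M_D^2$. The branching ratios determine $|A_\pi|$ and $|A_K|$. They also determine

$$\rho_\pi=\frac{U_0}{U_0+U_2},\qquad\rho_K=\frac{V_0}{V_0+V_1},$$

up to the signs of the imaginary parts.

Write $w=d\,e^{i\xi}$, with $0\le\xi\le\pi$. Eqs. (12) and (13) give

$$d=\frac{N|\det\Omega|}{|A_\pi A_K|},\qquad\sin\xi=\frac{|g|\,\|A\|^2}{|A_\pi A_K|},\qquad y_i=c_i\,d\sin\xi,\tag{21}$$

where $c_\pi=\sigma_K|A_K|^2/\|A\|^2$ and $c_K=1-c_\pi$. We choose $\hat y_i=c_id$, the largest value that $y_i$ can take at the charm mass.

By Eq. (2), the complete asymmetries are

$$\begin{aligned}A_{CP}(\pi^+\pi^-)&=2r\left[\mathrm{Re}\,\rho_\pi\;y_\pi+\mathrm{Im}\,\rho_\pi\;\mathrm{Re}\,z_\pi\right],\\ A_{CP}(K^+K^-)&=2r\left[-\mathrm{Re}\,\rho_K\;y_K+\mathrm{Im}\,\rho_K\,(\mathrm{Re}\,z_K-z_-)\right],\end{aligned}\tag{22}$$

with $\mathrm{Re}\,z_\pi=\mathrm{Re}\,z_K+d\cos\xi$. Once the determinant and the branching ratios are given, two continuous unknowns remain: $\xi$ and $\mathrm{Re}\,z_K$.

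### 4.2 Reach of the determinant

Ref. [4] finds $0.28\le|\det\Omega|\le0.34$, which corresponds to $0.434\le d\le0.527$. The I=0/I=0 term of each asymmetry has size $2r\,y_i|\rho_i|^2$. With $\sin\xi\le1$ we get

$$0\le A_{CP}^{0/0}(\pi^+\pi^-)\le3.6\times10^{-4},\qquad-1.0\times10^{-4}\le A_{CP}^{0/0}(K^+K^-)\le0.\tag{23}$$

This is the determinant bound of Ref. [4], in exact form and with the normalization (4). It replaces the values $2.7\times10^{-4}$ and $1.4\times10^{-4}$ given there.

These inputs yield nothing further. App. B proves the following statement.

*Fix $\psi(s)$ and take any $Z_\pi,Z_K$ with $\mathrm{Im}\,Z_\pi>0>\mathrm{Im}\,Z_K$. There are admissible inputs with this $\psi(s)$ for which $(z_\pi,z_K)$ at $M_D^2$ is arbitrarily close to $(Z_\pi,Z_K)$.*

Choose the targets according to Eq. (21), with any $0<\xi<\pi$ and any $\mathrm{Re}\,Z_K$. The same equation determines $|A_\pi|$ and $|A_K|$ from $z_\pi$ and $z_K$, so these moduli approach their measured values. The isospin-one and isospin-two amplitudes are fitted to the rates, as in Ref. [3].

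The limits in Eq. (23) are therefore sharp, while the interference terms in Eq. (22) are unbounded. In particular, Eq. (1) is compatible with two-channel unitarity, analyticity, $\psi(s)$ and the branching ratios. Any bound on the observables needs additional information, such as that of Sec. 3.3.

### 4.3 Results based on the new DRs

Each inequality in Eq. (16) is one-sided. The determinant ties the two real parts together, so they combine into

$$z_--\chi_K\;\le\;\mathrm{Re}\,z_K\;\le\;z_++\chi_\pi-d\cos\xi.\tag{24}$$

Define $\alpha=c_\pi\mathrm{Re}\,\rho_\pi+c_K\mathrm{Re}\,\rho_K$, $\beta=|\mathrm{Im}\,\rho_\pi|$ and $\gamma=|\mathrm{Im}\,\rho_K|$. For either choice of the undetermined signs, Eq. (22) implies

$$|\Delta A_{CP}|\le2r\left[\alpha\,d\sin\xi+\beta\,|\mathrm{Re}\,z_\pi|+\gamma\,|\mathrm{Re}\,z_K-z_-|\right].$$

At fixed $\xi$ the bracket is convex in $\mathrm{Re}\,z_K$, so its maximum lies at an endpoint of Eq. (24). Since $d<|z_-|$, we obtain

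$$|\Delta A_{CP}|\le2r\,\max(E_-,E_+),\tag{25}$$

$$\begin{aligned}E_-&=d(\alpha\sin\xi-\beta\cos\xi)+\beta|z_-|+(\beta+\gamma)\chi_K,\\ E_+&=d(\alpha\sin\xi-\gamma\cos\xi)+\beta z_++\gamma(z_+-z_-)+(\beta+\gamma)\chi_\pi.\end{aligned}$$

Setting $\rho_K=0$ gives the bound on the pion asymmetry alone, and setting $\rho_\pi=0$ gives the bound on the kaon asymmetry.

If the inelasticity is unknown, we maximize over $\xi$. The first terms of $E_-$ and $E_+$ become $d\sqrt{\alpha^2+\beta^2}$ and $d\sqrt{\alpha^2+\gamma^2}$. With the inputs of App. A and $|\det\Omega|=0.34$,

$$\boxed{\ |\Delta A_{CP}|\le\max\left(9.7+3.8\,\chi_K,\ \ 8.5+3.8\,\chi_\pi\right)\times10^{-4}\ }\tag{26}$$

For $\Delta E=100$ MeV, Eq. (20) gives $\chi_\pi\le0.41\Lambda$ and $\chi_K\le0.255\Lambda$. The resulting bounds are collected in Tab. 1.

| Rescattering input | $\lvert\Delta A_{CP}\rvert$ | $\lvert A_{CP}(\pi^+\pi^-)\rvert$ | $\lvert A_{CP}(K^+K^-)\rvert$ |
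|---|---|---|---|
| Any inelasticity, with Eq. (19) | 10.7 | 9.1 | 3.1 |
| $\lvert g(M_D^2)\rvert\le0.2$, with Eq. (19) | 8.7 | 8.0 | 2.4 |
| $g=0$ above some $s_*<M_D^2$ | 3.0 | 2.9 | 1.0 |

*Table 1. Upper bounds in units of $10^{-4}$. The first two rows use $\Lambda=1$ and $\Delta E=100$ MeV. Each row takes the least favourable $|\det\Omega|$ in $[0.28,0.34]$.*

The second row reflects the direct $\pi\pi\to K\bar K$ data [18]. Applying Eq. (11) to solutions B′ and C′ of Ref. [3], which are built on those data, gives $|g(M_D^2)|\approx0.16$. The restriction $|g|\le0.2$ means $\sin\xi\le0.376$. The third row follows from Eq. (18) and needs no growth condition. It is an idealization, because the measured $g$ does not vanish.

The measured $|\Delta A_{CP}|$ exceeds the first two bounds by $1.7$ and $2.4$ experimental standard deviations. This is a tension and not an exclusion. Taking $\Lambda=2$ raises the first bound only to $11.7\times10^{-4}$.

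Eq. (26) can also be read without assuming Eq. (19). The central value in Eq. (1) requires

$$\chi_K\gtrsim1.6\qquad\text{or}\qquad\chi_\pi\gtrsim1.9.\tag{27}$$

For a 100 MeV window, Eq. (19) must then fail for every $\Lambda$ below about $4.6$. For a 10 MeV window it must fail below about $2.9$. A two-channel explanation therefore needs an isoscalar asymmetry that rises steeply through $M_D$, or that reaches several times $2r\hat y_i$ at higher masses. No change confined to the spectral functions in the region of the $f_0(980)$, $f_0(1370)$ and $f_0(1500)$ can provide it.

The eighteen Omnès matrices in Tab. 1 of Ref. [3] offer a check. All of them have $\mathrm{Re}(\Omega_{i2}/\Omega_{i1})<0$ in both rows. The map from $\Omega_{i2}/\Omega_{i1}$ to $z_i$ sends the left half-plane onto the disc with diameter $[z_-,z_+]$. All eighteen therefore satisfy Eq. (16), even with $\chi_i=0$, although some of their entries differ by a factor of six. Those matrices are tabulated only at $M_D^2$, so this does not test Eq. (19) itself.

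## 5 Conclusions

Two-channel unitarity makes $F_\pi F_K/\det\Omega$ a Herglotz function. From this we derived the existence and uniqueness of the Omnès matrix, the DRs (14) and the sum rule (15), for every admissible input. The DRs relate the isospin-interference terms, which the determinant leaves unbounded, to the isoscalar asymmetries at other masses. Low-energy rescattering enters with a known sign, so it does not have to be computed.

The bound on the complete observable is Eq. (25). It gives $|\Delta A_{CP}|\le1.1\times10^{-3}$ for any inelasticity if Eq. (19) holds with $\Lambda=1$ and $\Delta E=100$ MeV. That condition is an assumption. It is motivated by the vanishing of $g$ at high energy and by the large widths of the known scalar resonances near $M_D$, but we have not derived it from data. Sec. 4.2 shows that it cannot simply be dropped.

Our results share the other limitations of Ref. [3]: two isoscalar channels, large-$N_C$ subtraction constants and an elastic isospin-one amplitude. The numbers use central values of the branching ratios and bare amplitudes. The cancellation leading to Eq. (9) is specific to two channels, so the bounds do not apply if four-pion rescattering is important.

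## Appendix A: Numerical inputs

All inputs are taken from Ref. [3], with Wilson coefficients and quark masses at 2 GeV. Every number below follows from them by direct arithmetic.

The factorized matrix elements $X_P=f_P(M_D^2-M_P^2)f_0^{DP}(M_P^2)$ are $X_\pi=0.2771$ GeV$^3$ and $X_K=0.3894$ GeV$^3$. The Wilson coefficients are $C_1=1.18$, $C_2=-0.32$, $C_4=-0.031$ and $C_6=-0.032$. The penguin factors of Ref. [3], with the scalar form factors taken at $s_0$, are $\delta_6^\pi=19.05$ and $\delta_6^K=13.65$. In the normalization (4),

$$t_\pi=\frac{X_\pi(2C_1-C_2)}{\sqrt6}=0.3032\ \mathrm{GeV}^3,\qquad t_K=\frac{X_KC_1}{\sqrt2}=0.3249\ \mathrm{GeV}^3,$$

$$z_+=\frac{3(C_4-C_6\delta_6^\pi)}{2C_1-C_2}=0.648,\qquad z_-=-1-\frac{C_4-C_6\delta_6^K}{C_1}=-1.344.$$

Hence $N=0.1962$ GeV$^6$.

The rates are $\Gamma=G_F^2|\lambda_d|^2\sigma_i|A|^2/(32\pi M_D)$, with $|\lambda_d|=0.2192$ and an extra factor $1/2$ for $\pi^0\pi^0$. We use $\tau_{D^0}=0.4103$ ps and $\tau_{D^+}=1.033$ ps. The neutral-kaon branching ratios are twice those of $K_SK_S$ and $K^+K_S$.

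| Mode | $\pi^+\pi^-$ | $\pi^0\pi^0$ | $\pi^+\pi^0$ | $K^+K^-$ | $K^0\bar K^0$ | $K^+\bar K^0$ |
|---|---|---|---|---|---|---|
| $10^3\,\mathcal B$ | 1.490 | 0.826 | 1.247 | 4.113 | 0.282 | 6.08 |
| $\lvert A\rvert^2$ (GeV$^6$) | 0.06933 | 0.07687 | 0.02305 | 0.22347 | 0.01532 | 0.13121 |

Solving Eq. (3) gives, in GeV$^6$,

$$|U_0|^2=0.06160,\qquad|U_2|^2=0.00512,\qquad\mathrm{Re}(U_0^*U_2)=0.00130,$$

$$|V_0|^2=0.08659,\qquad|V_1|^2=0.03280,\qquad\mathrm{Re}(V_0^*V_1)=0.05204.$$

With $\sigma_\pi=0.9887$ and $\sigma_K=0.8468$, we find

$$|A_\pi|=0.3040\ \mathrm{GeV}^3,\qquad|A_K|=0.4162\ \mathrm{GeV}^3,\qquad c_\pi=0.616,\qquad d=1.551\,|\det\Omega|,$$

$$\rho_\pi=0.907\pm0.2555\,i,\qquad\rho_K=0.620\pm0.0515\,i,\qquad\alpha=0.797.$$

The signs $\pm$ denote the discrete ambiguities. The least stable quantity is $\gamma$, because the kaon isospin triangle is almost flat. The 3% error on $\mathcal B(D^+\to K^+K_S)$ shifts it by about $0.01$.

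## Appendix B: Solutions with prescribed ratios at the charm mass

We prove the statement of Sec. 4.2. Start from any admissible input with the given $\psi$ and with $g(M_D^2)\ne0$. We modify its spectral functions in a narrow window and then restore unitarity.

**The modification.** Let

$$h_i(u)=\frac1\pi\int\frac{\varrho_i(v)\,dv}{v-u},$$

where the $\varrho_i$ are real, smooth and compactly supported. We choose them so that $\min\varrho_i>-y_i(M_D^2)$ and

$$h_\pi(i0)=Z_\pi-z_\pi(M_D^2),\qquad h_K(i0)=z_K(M_D^2)-Z_K.$$

This is possible. An even bump with its extremum at $v=0$ supplies the imaginary part $|\mathrm{Im}\,Z_i|-y_i(M_D^2)$. A positive bump to the right or left of the origin supplies a real part of either sign.

For small $\epsilon>0$, set

$$\zeta_i(s)=h_i\!\left(\frac{s-M_D^2}{\epsilon}\right),\qquad H=1+\frac{\zeta_\pi+\zeta_K}{w}=1-\frac{(\zeta_\pi+\zeta_K)\,q_A}{N}.$$

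The $\zeta_i$ are bounded uniformly in $\epsilon$, and $\mathrm{Im}\,\zeta_i\ge\min\varrho_i$ in the upper half-plane. By continuity, there is a fixed upper half-disc around $M_D^2$ in which $w$ is bounded and $\mathrm{Im}(w+\zeta_\pi+\zeta_K)$ exceeds a positive constant. Outside this half-disc, $\zeta_i=O(\epsilon)$ and $q_A$ is bounded. So $H$ and $1/H$ are analytic in the cut plane and bounded uniformly for small $\epsilon$.

On the cut, define $R_i=1+\mathrm{Im}\,\zeta_i/y_i$ where $\mathrm{Im}\,\zeta_i\ne0$, and $R_i=1$ elsewhere. These functions lie between two positive constants independent of $\epsilon$.

**Restoring unitarity.** Let

$$\ln\varphi_\pi(s)=\frac{\sqrt{4M_K^2-s}}{\pi}\int_{4M_K^2}^\infty\frac{ds'}{\sqrt{s'-4M_K^2}\,(s'-s)}\;\frac14\ln\frac{R_K}{R_\pi|H|^2},\qquad\varphi_K=\frac1{H\varphi_\pi}.$$

This is the Schwarz integral for the plane cut at $4M_K^2$. The function $\varphi_\pi$ has no zeros, is real below $4M_K^2$, and tends to one at infinity. By the Plemelj–Privalov theorem [15], it is Hölder continuous up to the cut. Above $4M_K^2$ its modulus obeys $|\varphi_\pi|^4=R_K/(R_\pi|H|^2)$, so that

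$$|\varphi_\pi|^2R_\pi=|\varphi_K|^2R_K.\tag{28}$$

Now form the real-analytic matrix

$$Y=\begin{pmatrix}\varphi_\pi A_\pi&\varphi_\pi(B_\pi+\zeta_\pi A_\pi)\\\varphi_KA_K&\varphi_K(B_K-\zeta_KA_K)\end{pmatrix}.$$

It is $O(1/s)$, and $\det Y=\varphi_\pi\varphi_KH\,N\Omega_\psi=N\Omega_\psi$.

**Admissibility.** Set $\tilde{\mathcal S}=YY^{*-1}$ on the cut. This matrix is Hölder continuous, equals $\mathbf 1$ at threshold and at infinity, and has determinant $e^{2i\psi}$. It has the form (7) for three reasons.

- In each row, $\mathrm{Im}(Y_{i1}^*Y_{i2})=|\varphi_i|^2R_i\,\mathrm{Im}(A_i^*B_i)$. As in Eq. (11), the off-diagonal entries of $\tilde{\mathcal S}$ are therefore positive multiples of those of $\mathcal S$.
- Below $4M_K^2$, the first row of $Y$ is $e^{i\psi}$ times a real vector. Hence $\tilde{\mathcal S}_{11}=e^{2i\psi}$, and the determinant gives $\tilde{\mathcal S}_{22}=1$.
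- Above $4M_K^2$, let $W=\mathrm{diag}(\sqrt{\sigma_\pi},\sqrt{\sigma_K})\,Y$. Eqs. (11) and (28) make $W^\dagger W$ real. Then $WW^{*-1}$ is unitary. Its inverse equals its complex conjugate, so it is also symmetric.

By the uniqueness proved in Sec. 3.1, the Omnès matrix of $\tilde{\mathcal S}$ is $Y(s)Y(s_0)^{-1}$.

**The limit.** As $\epsilon\to0$, the logarithm in the definition of $\varphi_\pi$ stays bounded and tends to zero at every $s'\ne M_D^2$. Dominated convergence gives $\varphi_\pi(s_0)\to1$. Also $\zeta_i(s_0)\to0$ and $H(s_0)\to1$. Thus $Y(s_0)$ tends to the bare matrix of Eq. (5), and the new amplitudes equal $Y(s)$ times a constant matrix that tends to $\mathbf 1$.

At $s=M_D^2$, the ratios $Y_{i2}/Y_{i1}$ equal $Z_\pi$ and $Z_K$ for every $\epsilon$. The new ratios $z_i(M_D^2)$ therefore tend to $Z_i$, which completes the proof.
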